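# A Two-Term Pólya Inequality for the Scattering Phase of Planar Obstacles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the Dirichlet scattering phase of a compact connected set $K\subset\mathbf R^2$ from below by the two Weyl terms formed with the area of $K$ and the perimeter of its convex hull. Both coefficients are optimal. The error has lower order and depends only on the diameter of $K$ in wavelengths. No regularity and no condition on the billiard flow is assumed. This strengthens the Eckmann–Pillet inequality between the scattering phase and the integrated density of states. It also gives the exterior form of Pólya's inequality outside one universal range of energies.

## 1. Introduction

Let $\Omega$ be a bounded planar domain with piecewise smooth boundary and connected complement. Eckmann and Pillet [EP2, EP3] compared its Dirichlet counting function $N_{\mathbf D}$ with the total scattering phase $\Theta_{\mathbf D}$ of its exterior. Using a $\zeta$-function built from the single layer potential, they proved for $E>2$ that

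$$0\le \Theta_{\mathbf D}(E)-\pi N_{\mathbf D}(E)=\operatorname{Im}\log\zeta_{\mathbf{DD}}(E+i0)\le \text{const.}\,E^{1/2}\log E. \tag{1.1}$$

Recently, Tang and Wang [TW] proved Pólya's inequality $\pi N_{\mathbf D}(E)<|\Omega|E/4$ for simply connected domains, and Baur [B] turned it into an exact formula. One may therefore ask whether the area term lies *between* the two quantities compared in Eq.(1.1). The exterior is not simply connected, so [TW, B] do not answer this. To our knowledge, the available estimates of $\Theta_{\mathbf D}$ which contain the area term are asymptotic statements for a fixed obstacle, see e.g. [JK, MR, M].

We summarize the results informally. Let $\Omega$ be any Jordan domain, let $\mathcal P$ be the perimeter of its convex hull, and put $\kappa=E^{1/2}\operatorname{diam}\Omega$. Then

$$\Theta_{\mathbf D}(E)\ \ge\ \tfrac14|\Omega|E+\tfrac14\mathcal P E^{1/2}-\mathcal O(\kappa^{1/3}\log^{4/3}\kappa), \tag{1.2}$$

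$$\Theta_{\mathbf D}(E)-\pi N_{\mathbf D}(E)\ \ge\ \tfrac14\mathcal P E^{1/2}-\mathcal O(\kappa^{1/3}\log^{4/3}\kappa), \tag{1.3}$$

with absolute constants. Thus the lower bound $0$ in Eq.(1.1) is replaced by a term of order $E^{1/2}$. Moreover, once $\kappa$ exceeds an absolute constant,

$$\pi N_{\mathbf D}(E)<\tfrac14|\Omega|E<\Theta_{\mathbf D}(E),$$

where the left inequality is that of [TW]. Eqs.(1.2), (1.3) and the non-strict form of the Tang–Wang inequality all follow from one theorem on compact connected sets.

The proof uses the unitary boundary transport introduced in [TW]. The new ingredient is an exact formula for the single layer operator on densities generated by this transport. Densities which go once around the boundary produce the area term. Densities which stop at a point of the convex hull produce the perimeter term.

## 2. Notations and Definitions

We identify $\mathbf R^2$ with $\mathbf C$. Scalar products are linear in the first argument. The constants $c,C$ are absolute unless stated otherwise.

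**Definitions.** A *continuum* is a compact connected set $K$ with more than one point. Its area is $|K|$ and its diameter is $d(K)$. The perimeter of its convex hull is $\mathcal P(K)$, a segment being counted twice.

- $\Theta_K$ is the total Dirichlet scattering phase of the unbounded component of $K^c$. It is continuous, $\Theta_K(0)=0$, and $\det S_E=e^{-2i\Theta_K(E)}$.
- $N_K(E)$ counts the Dirichlet eigenvalues $\le E$ of the bounded components of $K^c$.
- $\Xi_K=\Theta_K-\pi N_K$. This is $\pi$ times the spectral shift function.

For a Jordan domain $\Omega$ with boundary $\Gamma$, we have $\Xi_{\overline\Omega}=\Theta_{\mathbf D}$ and $\Xi_\Gamma=\Theta_{\mathbf D}-\pi N_{\mathbf D}$.

We next define the boundary operator. Let $\Omega$ be a smooth Jordan domain of diameter 1 with $0\in\Gamma$. Let $G_z=(-\Delta-z)^{-1}$, and let $A_z$ be its restriction to $\Gamma\times\Gamma$. Let $\mathcal E$ be the space of those $\mu\in H^{-1}(\mathbf R^2)$ which are supported on $\Gamma$, with $\|\mu\|^2=\langle G_{-1}\mu,\mu\rangle$. The operator $Q_k=A_{-1}^{-1}A_{k^2+i0}$ on $\mathcal E$ has the form

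$$Q_k(\mu,\mu')=\langle G_{k^2+i0}\,\mu,\mu'\rangle .$$

The difference $Q_k-1$ is trace class and continuous in $k$, and $\zeta_{\mathbf{DD}}(k^2+i0)=\det Q_k$.

For $x\in\mathbf C$ and $\lambda\ne0$ we put

$$e_x(\lambda)=\exp\Big(\frac{ik}2\big(\bar x\lambda+x/\lambda\big)\Big),\qquad h_\theta(x)=\operatorname{Im}(\bar xe^{i\theta}).$$

On the unit circle $e_x$ is a plane wave, and

$$|e_x(te^{i\theta})|=\exp\big(\tfrac k2(t^{-1}-t)h_\theta(x)\big). \tag{2.1}$$

The far field of $\mu$ is $\hat\mu=\int e_{-x}\,\mu(dx)$, viewed in $L^2(d\theta/2\pi)$ on the unit circle. We have

$$\operatorname{Im}Q_k(\mu,\mu)=\tfrac14\|\hat\mu\|^2,\qquad \|\hat\mu\|\le C(1+k)\|\mu\|,\qquad \operatorname{Tr}\operatorname{Im}Q_k\le C(1+k)^2. \tag{2.2}$$

By Rellich's lemma, the dimension of the kernel of $\mu\mapsto\hat\mu$ is the multiplicity of $k^2$ as a Dirichlet eigenvalue of $\Omega$. The operator $Q_k$ is invertible exactly when this multiplicity is $0$.

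**Definition.** Let $T$ be invertible, with $T-1$ trace class and $\operatorname{Im}T\ge0$. Then $\operatorname{Arg}T$ is the sum of the arguments of its eigenvalues, taken in $[0,\pi]$.

This equals $\operatorname{Im}\operatorname{Tr}\log T$, with the cut in the lower half-plane. It is therefore a determination of $\arg\det T$ which is continuous in trace norm. Since $\operatorname{Im}A_z\ge0$ for $\operatorname{Im}z\ge0$, the identity in Eq.(1.1) ([EP2], [EP3, Theorem 3.1]) reads

$$\Theta_{\mathbf D}(k^2)-\pi N_{\mathbf D}(k^2)=\operatorname{Arg}Q_k \tag{2.3}$$

when $k^2$ is not an eigenvalue.

Suppose $T$ is a form with positive definite imaginary part on a finite-dimensional space $V$. Then $\operatorname{Arg}(T|V)$ does not depend on the scalar product used to represent $T$, because a continuous change of scalar product multiplies the determinant by a positive number. Taking $\operatorname{Im}T$ as the scalar product gives $\operatorname{Arg}(T|V)=\sum\operatorname{arccot}y_j$, where the $y_j$ are the eigenvalues of $\operatorname{Re}T$. We need four standard facts.

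**Lemma 2.1.**

a) *Restricting to a subspace of $V$ of codimension $r$ lowers $\operatorname{Arg}(T|V)$ by an amount in $[0,\pi r]$.*

b) *If $T$ is block triangular on $V=\bigoplus V_\nu$, then $\operatorname{Arg}(T|V)=\sum\operatorname{Arg}(T|V_\nu)$.*

c) *If $T$ is as in the Definition and $\operatorname{Im}T$ is injective, then $\operatorname{Arg}T\ge\operatorname{Arg}(T|V)$ for every finite-dimensional $V$.*

d) *If $T$ is as in the Definition, $D=D^*$ has finite rank and $\|D\|\|T^{-1}\|\le\frac12$, then*

$$|\operatorname{Arg}(T+D)-\operatorname{Arg}T|\le4\|D\|\,\|T^{-1}\|^2\operatorname{Tr}\operatorname{Im}T .$$

**Proof.** Part a) is the interlacing of the $y_j$. For b), choose a scalar product which makes the blocks orthogonal. For c), exhaust the Hilbert space by finite-dimensional spaces containing $V$, and use a) and continuity. For d), put $T_t=T+tD$. Then $\partial_t\operatorname{Arg}T_t=-\operatorname{Tr}\big(T_t^{-1}(\operatorname{Im}T)T_t^{-1*}D\big)$. ∎

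## 3. The Relation Between the Scattering Phase and the Area

**Theorem 3.1.** *There is an absolute constant $C$ such that, for every continuum $K$ and every $E>0$, with $\kappa=d(K)E^{1/2}$,*

$$\Xi_K(E)\ \ge\ \tfrac14|K|E+\tfrac14\mathcal P(K)E^{1/2}-C(1+\kappa)^{1/3}\log^{4/3}(2+\kappa), \tag{3.1}$$

$$\Xi_K(E)\ \ge\ \tfrac14|K|E+\tfrac12\kappa-C\log^2(2+\kappa). \tag{3.2}$$

The choices $K=\overline\Omega$ and $K=\Gamma$ give Eqs.(1.2) and (1.3).

**Corollary 3.2.** *There are absolute constants $c_0,C_0>0$ such that every continuum satisfies*

$$\Xi_K(E)>\tfrac14|K|E\qquad\text{if }\kappa<c_0\text{ or }\kappa>C_0 .$$

*At all energies, $\Xi_K(E)\ge\frac14|K|E-C$.*

**Remarks.**

- For a smooth strictly convex $K$, one has $\Theta_K=\frac14|K|E+\frac14\mathcal P(K)E^{1/2}+\mathcal O(1)$ by [MR]. Hence neither coefficient in Eq.(3.1) can be increased.
- Connectedness cannot be dropped. Two very small discs far apart violate both bounds.
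- The theorem contains the non-strict Pólya inequality for simply connected domains. Let $\Omega$ be a smooth Jordan domain. Remove $n$ translates of $\Omega$, with disjoint closures, from the interior of a closed disc $B$ of radius $\mathcal O(n^{1/2})$. The resulting continuum has $\Xi_K=\Theta_B-\pi nN_{\mathbf D}$. At fixed $E$ we have $\Theta_B=\frac14|B|E+\mathcal O(n^{1/2})$, so Eq.(3.2) gives $\pi nN_{\mathbf D}(E)\le\frac14n|\Omega|E+\mathcal O(n^{1/2})$. Now let $n\to\infty$. General simply connected domains follow by exhaustion.

**Discussion.** Eq.(1.3) shows that the power $E^{1/2}$ in the upper bound of Eq.(1.1) cannot be lowered for any Jordan domain. We do not address that upper bound otherwise, nor Neumann conditions. We have not computed $c_0$ and $C_0$. Whether $\Xi_K\ge\frac14|K|E$ also holds for $c_0\le\kappa\le C_0$ is left open.

## 4. The Krein Formula and the Reduction to Smooth Domains

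Theorem 3.1 rests on two statements about smooth Jordan domains of diameter 1. Their constants do not depend on the domain.

**Proposition 4.1.** *For each $a\ge1$ there is a $C_a$ with the following property. Let $k\ge C_a$ and $\|Q_k^{-1}\|\le k^a$. Let $Z$ consist of $M$ extreme points of the convex hull of $\overline\Omega$, with $2\le M\le k$. Then*

$$\Theta_{\mathbf D}(k^2)\ge\tfrac14|\Omega|k^2+\tfrac14\mathcal P(Z)k-C_aM\log^2k .$$

**Lemma 4.2.** *There are absolute constants $a,k_0$ such that for every $k\ge k_0$ some $k'\in[k,k+1]$ satisfies*

$$\|Q_{k'}^{-1}\|\le k'^{\,a},\qquad \Theta_{\mathbf D}(k^2)\ge\Theta_{\mathbf D}(k'^2)-1 .$$

The proposition is proved in Section 5, and the lemma in the Appendix.

**Proof of Theorem 3.1.** First let $K=\overline\Omega$ with $\Omega$ a smooth Jordan domain. By scaling we may assume $d(K)=1$. For bounded $k$ the claims follow from $\Theta_{\mathbf D}\ge0$. For large $k$, Lemma 4.2 removes the hypothesis on $Q_k^{-1}$ from Proposition 4.1. Taking for $Z$ the ends of a diameter gives Eq.(3.2).

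For Eq.(3.1), take $n$ supporting lines with equally spaced normals, and let $Z$ contain an extreme point on each. Between consecutive chosen points, the chord is at least $\cos(\pi/n)$ times the length of the path along the two supporting lines. Hence $\mathcal P(Z)\ge\mathcal P(K)-Cn^{-2}$. The total error is $C(kn^{-2}+n\log^2k)$, and we choose $n\approx(k/\log^2k)^{1/3}$.

For a general continuum we use the Krein formula, which holds for all non-polar compact sets [JK; McG, Section 2]. For $t\ge2$,

$$\frac t\pi\int_0^\infty e^{-tE}\,\Xi_K(E)\,dE=\operatorname{Tr}\big(e^{t\Delta}-e^{t\Delta_{K^c}}\oplus0\big)=\frac1{4\pi t}\int p_t(x,K)\,dx .$$

Here $p_t(x,K)$ is the probability that a Brownian loop of duration $t$ based at $x$ meets $K$.

We pass to the limit twice. Suppose first that $K$ is the closure of a smooth connected open set. Cut its interior along finitely many smooth arcs to make it simply connected, and exhaust the result by smooth Jordan domains. A loop which meets $K$ almost surely meets the cut domain, so the integrals of $p_t$ converge. Secondly, every continuum is a decreasing intersection of such sets $K$, and the integrals converge again.

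In both steps the area, the diameter and $\mathcal P$ converge. The continuity theorem for Laplace transforms gives vague convergence of the nonnegative measures $\Xi\,dE$. The bounds therefore hold in the limit for almost every $E$, and for all $E$ by right-continuity. ∎

**Proof of Corollary 3.2.** Only small $\kappa$ is not covered by Eq.(3.2). Let $\Omega$ be a smooth Jordan domain of diameter 1, and let $\mu$ be the equilibrium measure of $\Gamma$. Its logarithmic energy is at most $\log4$. For small $k$ this gives $\operatorname{Re}Q_k(\mu,\mu)\le C\log(1/k)$, while $\operatorname{Im}Q_k(\mu,\mu)\ge\frac18$. By Eq.(2.3) and Lemma 2.1c), $\Theta_{\mathbf D}(k^2)\ge c/\log(1/k)$. This bound passes to all continua as above, and it exceeds $\kappa^2/4\ge|K|E/4$ for small $\kappa$. ∎

## 5. Bounds on the Single Layer Potential

We write $Q=Q_k$. Let $\gamma:[0,\ell]\to\Gamma$ be the positively oriented arclength parameterization. We call $b$ a *contact parameter* if $\gamma(b)$ lies on the boundary of the convex hull. Choose coordinates so that $\gamma(0)=0$ is a point of $Z$ and $\dot\gamma(0)=1$.

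As in Hopf's proof of the Umlaufsatz [Ho], the direction of $\gamma(s')-\gamma(s)$ extends continuously to the triangle $0\le s\le s'\le\ell$. Let $\beta(s,s')$ be its continuous argument with $\beta(0,0)=0$, and put $\alpha(s)=\beta(s,s)$. At a contact parameter $b$, the whole curve lies to the left of the tangent. Hence

$$0\le\beta(b,s)-\alpha(b)\le\pi\quad(s\ge b),\qquad 0\le\alpha(b)-\beta(s,b)\le\pi\quad(s\le b). \tag{5.1}$$

In particular, $\alpha$ is nondecreasing along the contact parameters, with $\alpha(0)=0$ and $\alpha(\ell)=2\pi$. The points of $Z$ thus occur on $\gamma$ in their cyclic order on the hull.

**Definitions.** Let $\mathcal H$ be the closed span of $\lambda^n$, $n\ge1$, in $L^2(d\theta/2\pi)$, and let $\Pi$ be the orthogonal projection onto $\mathcal H$. Each $g\in\mathcal H$ is holomorphic in the unit disc, with

$$|g(\lambda)|\le|\lambda|(1-|\lambda|)^{-1/2}\|g\|. \tag{5.2}$$

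The unitary transport of [TW] is, up to the substitution $\lambda\to-\lambda$, the solution on $\mathcal H$ of

$$\dot U=i\Pi XU,\qquad U(0)=1,\qquad X(s)=\tfrac k2\big(\overline{\dot\gamma(s)}\,\lambda+\dot\gamma(s)/\lambda\big).$$

For $w\in\mathcal H$, put $v(s)=U(s)w$ and $F(s)=e_{-\gamma(s)}v(s)$. Let $v_1(s)$ be the coefficient of $\lambda$ in $v(s)$. Since $(1-\Pi)Xv=\frac k2\dot\gamma v_1$, we have

$$\dot F=m\,e_{-\gamma},\qquad m=-\tfrac{ik}2\dot\gamma\,v_1,\qquad \langle F,e_{-\gamma}\rangle=0 . \tag{5.3}$$

For a contact parameter $b>0$, the *transported density with end $b$* is $\mu=m\,1_{[0,b]}\,ds$. With $\phi=F(b)$,

$$\hat\mu=\phi-w,\qquad\|\phi\|=\|w\|.$$

For a contact parameter $b$, for $g\in\mathcal H$ and $\mu'\in\mathcal E$, put $\lambda_t=te^{i\alpha(b)}$ and

$$R_b(g,\mu')=\frac1{4\pi}\int_0^1 g(\lambda_t)\Big(\int e_{x-\gamma(b)}(\lambda_t)\,\overline{\mu'}(dx)\Big)\frac{dt}t,\qquad \sigma_b(g)=\int_0^1|g(\lambda_t)|\,t^{-3/2}dt .$$

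In coordinates along the tangent and the inner normal at $\gamma(b)$, the exponential equals $\exp\big(\frac{ik}2(t^{-1}+t)x_1-\frac k2(t^{-1}-t)x_2\big)$, and $x_2\ge0$ on $\Gamma$. Replacing $x_2$ by $|x_2|$ and cutting off gives an extension with $H^1$ norm at most $C(1+k)t^{-1/2}$. Together with Eq.(5.2), this yields

$$|R_b(g,\mu')|\le C(1+k)\,\sigma_b(g)\|\mu'\|,\qquad\sigma_b(g)\le\pi\|g\|. \tag{5.4}$$

For a transported density with end $b$ we set

$$R(\mu,\mu')=R_b(v(b),\mu')-R_0(w,\mu').$$

When $b=\ell$, this equals $R_0(\hat\mu,\mu')$. Finally, $\chi_b$ is the indicator of the arc $\alpha(b)<\theta<2\pi$. Primes will mark the objects attached to a second density.

**Structure Theorem 5.1.** *If $\mu,\mu'$ are transported densities with ends $b\ge b'$, then*

$$Q(\mu,\mu')=Q^0(\mu,\mu')+R(\mu,\mu')+\overline{R(\mu',\mu)},$$

*where*

$$Q^0(\mu,\mu')=\tfrac i2\langle\chi_b\phi,\hat\mu'\rangle+\tfrac i2\langle\hat\mu,(1-\chi_{b'})\phi'\rangle . \tag{5.5}$$

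**Proof.** We split the Green's function into two halves and a Volterra term. Let $x\ne0$, let $\psi\in\mathbf R$ be an argument of $x$, and let $g=1$ or $g\in\mathcal H$. For $0<\psi-\tau<\pi$ define

$$I(x,\psi;g)=\frac1{4\pi}\Big[\int_0^1(e_xg)(te^{i\tau})\frac{dt}t-i\int_0^\tau(e_xg)(e^{i\theta})\,d\theta\Big].$$

This is the integral of $e_xg\,d\lambda/(4\pi\lambda)$ along a path from $0$ to $1$. By Eq.(2.1) and Cauchy's theorem, it does not depend on $\tau$. For $g\in\mathcal H$, Eq.(5.2) also allows $\psi-\tau=0$ or $\pi$.

Schläfli's formula [AS, 9.1.22] gives

$$\tfrac i4H_0^{(1)}(r)=\frac1{2\pi}\int_0^\infty e^{-r\sinh u}du+\frac i{4\pi}\int_{-\pi/2}^{\pi/2}e^{ir\cos\theta}d\theta .$$

Choosing $\tau$ to be $\pi/2$ less than the argument in each term, we obtain

$$\tfrac i4H_0^{(1)}(k|x|)=I(x,\psi;1)+\overline{I(-x,\psi+\pi;1)}.$$

Also, $I(x,\psi-2\pi;1)=I(x,\psi;1)+\frac i2J_0(k|x|)$.

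For $x=\gamma(s')-\gamma(s)$, choose the argument $\psi(s',s)=\beta(s,s')$ if $s<s'$, and $\psi(s',s)=\beta(s',s)-\pi$ if $s>s'$. Put $\mathcal I(s',s)=I(x,\psi(s',s);1)$. This kernel has only a logarithmic singularity, and the last two identities give

$$\tfrac i4H_0^{(1)}(k|x|)=\mathcal I(s',s)+\overline{\mathcal I(s,s')}+\tfrac i2J_0(k|x|)\,1_{s<s'}. \tag{5.6}$$

We integrate each term against $\mu(ds)\overline{\mu'}(ds')$. Let $\Phi(s)$ be the far field of the restriction of $\mu$ to $[0,s]$. It equals $F(s)-w$ for $s\le b$.

Since $J_0(k|x|)=\langle e_{-\gamma(s)},e_{-\gamma(s')}\rangle$ and $b'\le b$, the Volterra term gives, by Eq.(5.3),

$$\tfrac i2\int_0^{b'}\langle F(s')-w,\ m'(s')e_{-\gamma(s')}\rangle\,ds'=-\tfrac i2\langle w,\hat\mu'\rangle . \tag{5.7}$$

For the first term, we note that $e_xv(s)=e_{\gamma(s')}F(s)$. For $s\neq s'$ we may keep $\tau$ locally fixed, and Eq.(5.3) gives

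$$\partial_s\,I\big(x,\psi(s',s);v(s)\big)=m(s)\,\mathcal I(s',s).$$

The function being differentiated has no jump at $s=s'$. Indeed, $v(s')$ vanishes at $\lambda=0$, so by dominated convergence both one-sided limits equal $\frac1{4\pi}\int_0^1v(s')(t)\,dt/t$. Therefore

$$\int_0^b m(s)\mathcal I(s',s)\,ds=I\big(\gamma(s')-\gamma(b),\psi(s',b);v(b)\big)-I\big(\gamma(s'),\psi(s',0);w\big).$$

By Eq.(5.1), we may take $\tau=0$ in the last term. In the preceding term we may take $\tau=\alpha(b)$ if $s'>b$, and $\tau=\alpha(b)-2\pi$ if $s'<b$. Integrating against $\overline{\mu'}$ gives

$$\mathcal I(\mu,\mu')=R(\mu,\mu')-\tfrac i2\langle(1-\chi_b)\phi,\hat\mu'\rangle+\tfrac i2\langle\phi,\Phi'(b)\rangle . \tag{5.8}$$

This formula holds for either order of $b$ and $b'$.

Since $b\ge b'$, we have $\Phi'(b)=\hat\mu'$. The first term of Eq.(5.6) thus contributes $R(\mu,\mu')+\frac i2\langle\chi_b\phi,\hat\mu'\rangle$. By Eq.(5.8) with the densities exchanged, the second term contributes

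$$\overline{R(\mu',\mu)}+\tfrac i2\langle\hat\mu,(1-\chi_{b'})\phi'\rangle-\tfrac i2\langle F(b')-w,\phi'\rangle .$$

Unitarity gives $\langle F(b'),\phi'\rangle=\langle w,w'\rangle$. The last summand therefore equals $\frac i2\langle w,\hat\mu'\rangle$, and it cancels Eq.(5.7). ∎

We now turn to densities with end $\ell$. The next statement is contained, with equality, in [B, Theorem 1.1]. The inequality we need is opposite to the one which yields Pólya's bound in [TW], and it has a short proof from Theorem 5.1.

**Proposition 5.2.** *The operator $U(\ell)-1$ is trace class. Write the eigenvalues of $U(\ell)$ other than $1$ as $e^{-2i\vartheta_j}$, with $0<\vartheta_j<\pi$. If $k^2$ is not a Dirichlet eigenvalue, then*

$$\infty>\sum\vartheta_j\ge\tfrac14|\Omega|k^2-\pi N_{\mathbf D}(k^2).$$

**Proof.** We first recall the area identity of [TW]. Put $Y=\frac12\Pi(\bar\gamma\lambda+\gamma/\lambda)$ on $\mathcal H$. Then $\dot U=ik\dot YU$, $Y(0)=Y(\ell)=0$, and $[Y,\dot Y]=-\frac i2\operatorname{Im}(\bar\gamma\dot\gamma)\langle\cdot,\lambda\rangle\lambda$. Integration by parts gives

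$$U(\ell)^{-1}\partial_kU(\ell)=i\int_0^\ell U^{-1}\dot YU\,ds=k\int_0^\ell U^{-1}[Y,\dot Y]U\,ds .$$

Hence $U(\ell)-1$ is trace class and continuous in $k$, and $\det U(\ell)=e^{-ik^2|\Omega|/2}$.

Let $w_j$ be orthonormal eigenvectors for the $\vartheta_j$, and let $w=\sum c_jw_j$ be a finite sum. For the density with end $\ell$, Eq.(5.5) gives

$$Q^0(\mu,\mu)=\sum|c_j|^2e^{i\vartheta_j}\sin\vartheta_j,\qquad\|\hat\mu\|^2=4\sum|c_j|^2\sin^2\vartheta_j . \tag{5.9}$$

Fix $k_*>0$, and let $n\ge0$ be the multiplicity of $k_*^2$. In this paragraph, constants may depend on $\Omega$ and $k_*$. Let $\mathcal E_*$ be the orthogonal complement of the kernel of $\mu\mapsto\hat\mu$ at $k_*$. It has codimension $n$. Since $Q-1$ is compact and continuous in $k$,

$$\operatorname{Re}Q(\mu,\mu)\ge\tfrac14\|\mu\|^2-C\|\hat\mu\|^2\qquad(\mu\in\mathcal E_*)$$

for $k$ near $k_*$. By Eq.(5.4), densities in $\mathcal E_*$ with end $\ell$ then satisfy $\operatorname{Re}Q^0(\mu,\mu)\ge-C\|\hat\mu\|^2$. By Eq.(5.9), there is a $\delta>0$ such that at most $n$ of the $\vartheta_j$ lie in $(\pi-\delta,\pi)$, for all $k$ near $k_*$. In particular $\sum\vartheta_j$ is finite. We may assume that $e^{2i\delta}$ is not an eigenvalue of $U(\ell)$ for these $k$.

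The sum of the phases, taken in $(-\delta,\pi-\delta)$, is continuous near $k_*$. Therefore the integer

$$\nu(k)=\pi^{-1}\Big(\sum\vartheta_j-\tfrac14|\Omega|k^2\Big)$$

equals, near $k_*$, a constant plus a number between $0$ and $n$. It follows that $\nu(k)+N_{\mathbf D}(k^2)$ is nondecreasing off the spectrum. For small $k$ we have $\nu>-1$, hence $\nu\ge0$. ∎

The next two lemmas use a standard low-rank device. If a holomorphic function vanishes to order $n$ at the center of a disc, Schwarz's lemma gains a factor $2^{-n}$ on the concentric disc of half the radius. Let $k\ge2$ and $0<\varepsilon\le1/k$, and put $L=\log^2(1/\varepsilon)$.

**Lemma 5.3.** *For each contact parameter $b$, there is a subspace of $\mathcal H$ of codimension at most $CL$ on which $\sigma_b(g)\le\varepsilon\|g\|$.*

**Proof.** By Eq.(5.2), the range $t>1-\delta$ contributes at most $\frac12\varepsilon\|g\|$ if $\delta=c\varepsilon^2$. Cover the rest of the radius by $C\log(1/\varepsilon)$ discs whose doubles lie in $|\lambda|\le1-\delta/2$. Require $g/\lambda$ to vanish to order $C\log(1/\varepsilon)$ at their centers. ∎

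Let $\Pi_y=e_{-y}\Pi e_y$ be the projection onto $e_{-y}\mathcal H$.

**Lemma 5.4.** *Let $0<|p-q|\le1$, and let $A$ be an arc on which $h_\theta(q-p)\ge0$. There is a space $\mathcal B\subset L^2(A)$ with*

$$\dim\mathcal B\ge\frac k{2\pi}\int_Ah_\theta(q-p)\,d\theta-CL$$

*such that every $f\in\mathcal B$ satisfies*

$$\|f-\Pi_pf\|\le\varepsilon\|f\|,\qquad\|\Pi_yf\|\le\varepsilon\|f\|,$$

*the latter for all $y$ with $h_\theta(y-q)\ge0$ on $A$.*

**Proof.** On $A$ we have $e_{p-q}=e^{iu}$ with $\partial_\theta u=kh_\theta(q-p)\in[0,k]$. Take the zeros of $e_{p-q}-1$ on $A$, and discard the first and the last. The remaining zeros $\lambda_n$ number at most $k$ and at least $\frac k{2\pi}\int_Ah_\theta(q-p)\,d\theta-3$. Their angular distance from the ends of $A$ is at least $2\pi/k$. Consider

$$f=1_A\,(e_{-q}-e_{-p})\,r,\qquad r(\lambda)=\sum_n\frac{c_n\lambda}{\lambda-\lambda_n},\qquad c_*=\max|c_n|.$$

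The arc has length at most $\pi$, and $u$ increases by at least $2\pi$ on each side of $\lambda_n$. Since $\partial_\theta u$ is concave, $\partial_\theta u\ge2$ at $\lambda_n$. Thus $|f(\lambda_n)|\ge2|c_n|$. Since $|\partial_\theta(e_pf)|\le Ck^3c_*$ on $A$, we get

$$c_*\le Ck^{3/2}\|f\|. \tag{5.10}$$

Let $\lambda_\pm$ be the ends of $A$. The radii $[0,\lambda_\pm]$ can be covered by $C\log k$ discs whose doubles stay at distance $c/k$ from the poles. On these doubles, $|r/\lambda|\le Ck^2c_*$. The same applies to $r(1/\lambda)$ on the radii $[0,\bar\lambda_\pm]$. For $\delta=c\varepsilon k^{-2}$, we may therefore impose $CL$ linear conditions which ensure

$$|r(t\lambda_\pm)|\le\delta\min(t,1)\,c_*\qquad(t>0).$$

These conditions define $\mathcal B$.

For $n\ge0$, the coefficient of $\lambda^{-n}$ in $e_pf$ is

$$\frac1{2\pi i}\int_A(e_{p-q}-1)\,r\,\lambda^{n-1}d\lambda .$$

The poles are removable. By Eq.(2.1), $|e_{p-q}|\le1$ in the sector of the unit disc spanned by $A$. Deforming $A$ to the two radii bounds the coefficient by $C\delta c_*/(n+1)$.

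For $n\ge1$, the coefficient of $\lambda^n$ in $e_yf$ is

$$\frac1{2\pi i}\int_A(e_{y-q}-e_{y-p})\,r\,\lambda^{-n-1}d\lambda .$$

Both exponentials are bounded by 1 in the exterior part of the sector. Deforming $A$ to the two exterior rays gives the bound $C\delta c_*/n$. Summing squares and using Eq.(5.10) proves both estimates. ∎

**Proof of Proposition 4.1.** Put $\varepsilon=k^{-2a-7}$, so that $L\le C_a\log^2k$. We construct a space of densities on which $Q$ is almost block triangular.

*The area block.* Take finitely many eigenvectors $w_j$ whose phases sum to at least $\sum\vartheta_j-1$. Consider the densities with end $\ell$ generated by their span. By Lemma 5.3, they contain a subspace $V_0$ of codimension at most $CL$ on which $\sigma_0(\hat\mu)\le\varepsilon\|\hat\mu\|$. Eq.(5.9), Lemma 2.1a) and Proposition 5.2 give

$$\operatorname{Arg}(Q^0|V_0)\ge\tfrac14|\Omega|k^2-\pi N_{\mathbf D}(k^2)-CL. \tag{5.11}$$

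For $\mu\in V_0$ we write $|\mu|=\|\hat\mu\|$.

*The perimeter blocks.* Write the points of $Z$ as $p_j=\gamma(b_j)$, with $0=b_0<\dots<b_{M-1}<\ell$. For $j\ge1$ and $i\in\{0,j-1\}$, let

$$A_{ji}=\{\theta:\ h_\theta(p_j)\le h_\theta(p_i)\le h_\theta(p_l)\text{ for all }l<j\}.$$

Each of these sets is an intersection of half-circles, hence an arc or a null set. For fixed $j\ge2$, the two sets overlap in a null set.

If $p_j$ minimizes $h_\theta$ on the convex polygon $p_0,\dots,p_j$, the next smallest value is taken at one of its neighbors $p_0$, $p_{j-1}$. The following sum therefore telescopes, and Cauchy's perimeter formula gives

$$\sum_{j,i}\int_{A_{ji}}h_\theta(p_i-p_j)\,d\theta=-\int_0^{2\pi}\min_lh_\theta(p_l)\,d\theta=\mathcal P(Z).$$

Cut each $A_{ji}$ at $\theta=0$ and at $\theta=\alpha(b_j)$. Number the at most $6M$ resulting arcs by $\nu\ge1$, with $j$ nonincreasing.

On each arc, apply Lemma 5.4 with $p=p_j$ and $q=p_i$. To $f\in\mathcal B$ associate the density with end $b_j$ determined by

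$$\phi=\Pi_{p_j}f,\qquad w=U(b_j)^{-1}e_{p_j}\phi .$$

By Lemma 5.3, another $CL$ conditions ensure $\sigma_{b_j}(v(b_j))+\sigma_0(w)\le2\varepsilon\|\phi\|$. Call the resulting space $V_\nu$, and put $|\mu|=\|\phi\|$ on it. Then

$$\sum_{\nu\ge1}\dim V_\nu\ge\frac k{2\pi}\mathcal P(Z)-CML. \tag{5.12}$$

Lemma 5.4 applies with $y=p_l$ for every $l<j$, including $p_0=0$. For $\mu\in V_\nu$ and $\mu'\in V_{\nu'}$, with $\nu,\nu'\ge1$ and $\nu\ne\nu'$, we obtain

$$\|\Pi\phi\|\le C\varepsilon|\mu|,\qquad\|\chi_{b_j}\phi-\iota_\nu\phi\|\le C\varepsilon|\mu|,\qquad|\langle\phi,\phi'\rangle|\le C\varepsilon|\mu||\mu'|. \tag{5.13}$$

Here $\iota_\nu\in\{0,1\}$ is the constant value of $\chi_{b_j}$ on the arc. The last bound uses the disjointness of the arcs if $j=j'$, and $\phi'=\Pi_{p_{j'}}\phi'$ if $j>j'$.

*Independence of the blocks.* Let $\mu=\sum_{\nu\ge0}\mu_\nu$ with $\mu_\nu\in V_\nu$. Since $\hat\mu_0$ and all the $w_\nu$ lie in $\mathcal H$,

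$$(1-\Pi)\hat\mu=\sum_{\nu\ge1}(1-\Pi)\phi_\nu .$$

By Eq.(5.13), $\sum_{\nu\ge1}|\mu_\nu|\le CM^{1/2}\|\hat\mu\|$. Also $|\mu_0|\le\|\hat\mu\|+2\sum_{\nu\ge1}|\mu_\nu|$. With Eq.(2.2) and $M\le k$, this gives

$$\sum_{\nu\ge0}|\mu_\nu|\le Ck^2\|\mu\|. \tag{5.14}$$

In particular, $V=\bigoplus_{\nu\ge0}V_\nu$ is a direct sum, and the parameterizations of the blocks are injective, as used in Eq.(5.12).

*Triangular form.* Extend $R$ to $V$ by linearity. Let $D_1$ be the Hermitian form $R(\mu,\mu')+\overline{R(\mu',\mu)}$ on $V$, and let $Q^0=Q-D_1$. Eqs.(5.4) and (5.14) give $\|D_1\|\le Ck^3\varepsilon$.

For $\mu\in V_\nu$ and $\mu'\in V_{\nu'}$ with $\nu\le\nu'$, the form $Q^0$ is given by Eq.(5.5). We apply Eq.(5.13), with errors bounded by $C\varepsilon|\mu||\mu'|$.

- If $\nu=0<\nu'$, then $\chi_\ell=0$ and $\hat\mu\in\mathcal H$. Hence $Q^0(\mu,\mu')=\mathcal O(\varepsilon)$.
- If $1\le\nu\le\nu'$, then $w,w'\in\mathcal H$, so that
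$$Q^0(\mu,\mu')=\tfrac i2(\iota_\nu+1-\iota_{\nu'})\langle\phi,\phi'\rangle+\mathcal O(\varepsilon).$$
This is $\mathcal O(\varepsilon)$ for $\nu<\nu'$. For $\nu=\nu'$, its Hermitian part is $\mathcal O(\varepsilon)$.

Define a Hermitian form $D_2$ on $V$ as follows. It equals $Q^0$ on $V_\nu\times V_{\nu'}$ for $\nu<\nu'$. It equals $\operatorname{Re}Q^0$ on $V_\nu\times V_\nu$ for $\nu\ge1$, and it vanishes on $V_0\times V_0$. By Eq.(5.14), $\|D_2\|\le Ck^4\varepsilon$.

Extend $D=D_1+D_2$ by zero on $V^\perp$. Then $Q-D$ is exactly block triangular on $V$. Its diagonal blocks are $Q^0|V_0$ and $i\operatorname{Im}Q|V_\nu$ for $\nu\ge1$. Lemma 2.1b) and c) give

$$\operatorname{Arg}(Q-D)\ge\operatorname{Arg}(Q^0|V_0)+\frac\pi2\sum_{\nu\ge1}\dim V_\nu .$$

By Lemma 2.1d) and Eq.(2.2),

$$|\operatorname{Arg}(Q-D)-\operatorname{Arg}Q|\le Ck^{2a+6}\varepsilon\le C .$$

We now insert Eqs.(2.3), (5.11) and (5.12). The terms $\pi N_{\mathbf D}(k^2)$ cancel, and the proposition follows. ∎

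## Appendix

We prove Lemma 4.2. Polynomial resolvent bounds for most frequencies are known for a fixed obstacle [LSW]. We need them uniformly in the obstacle, and we give a direct argument.

Let $G^\Gamma_z$ be the Dirichlet resolvent of $\mathbf R^2\setminus\Gamma$. Put $B=\{|x|<3\}$ and $\rho(k)=\|1_BG^\Gamma_{k^2}1_B\|$. We allow $\operatorname{Re}k\ge1$ and $\operatorname{Im}k\ge0$. For real $k$ we take outgoing boundary values and exclude eigenvalues.

*The inverse of $Q$.* Let $\mu\in\mathcal E$ and $u_0=\eta G_{-1}\mu$, where $\eta\in C_c^\infty(B)$ equals 1 on $|x|\le2$. Off $\Gamma$, the function $g=(-\Delta-k^2)u_0$ satisfies $\|g\|_2\le C|k|^2\|\mu\|$. The function $u=u_0-G^\Gamma_{k^2}g$ is the outgoing Helmholtz solution off $\Gamma$ with trace $A_{-1}\mu$. Hence $Q_k^{-1}\mu=(-\Delta-k^2)u$. Its norm is at most $C|k|^2\|u\|_{H^1(|x|<2)}$, and Caccioppoli's inequality gives

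$$\|Q_k^{-1}\|\le C|k|^5(1+\rho(k)). \tag{A.1}$$

*Most energies.* Let $k\ge2$, and let $\mathsf E$ be the spectral measure of the Dirichlet Laplacian on $\mathbf R^2\setminus\Gamma$. Domination by the free heat kernel gives

$$\operatorname{Tr}1_B\mathsf E([0,4k^2])1_B\le Ck^2 .$$

For $k'\in[k,k+1]$, the spectrum above $4k^2$ contributes at most 1 to $\rho(k')$. The rest is the Cauchy transform of a measure with values in the Hilbert–Schmidt class and total variation at most $Ck^2$. The Hilbert transform is of weak type $(1,1)$ on functions with values in a Hilbert space [S, Chapter II, §5]. Applying this to the Poisson regularizations of the measure and passing to the limit, we get

$$\big|\{k'\in[k,k+1]:\rho(k')>1+\tau\}\big|\le Ck^2/\tau . \tag{A.2}$$

*A one-sided bound on the time delay.* We show that

$$\partial_k\Theta_{\mathbf D}(k^2)\le k^C\qquad(k\ge2). \tag{A.3}$$

Let $\mathcal F\mu=\hat\mu$. In our normalization, the representation of the S-matrix in [EP3, Theorem 4.2] is $S=1-\frac i2\mathcal FQ^{-1}\mathcal F^*$. It continues holomorphically in the wave number $\omega$. Moreover, $\det S$ is holomorphic near the positive real axis and has modulus 1 on it.

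Let $|\omega-k|<1$ and $y=\operatorname{Im}\omega>0$. Then $\rho(\omega)\le1/y$. By Eq.(A.1), the kernel of $S-1$ and its first four angular derivatives are bounded by $k^C/y$. Its singular values therefore satisfy $s_n\le k^Cy^{-1}n^{-4}$, and

$$\log|\det S|\le\sum\log(1+s_n)\le\sum s_n^{1/2}\le k^Cy^{-1/2}.$$

The function $\log^+|\det S|$, extended by zero to $y\le0$, is continuous and subharmonic. Since $y^{-1/2}$ is integrable, the mean value inequality bounds it by $k^C$ on $|\omega-k|\le\frac12$. The maximum principle in the upper half-disc then gives $\log|\det S|\le k^Cy$ at $\omega=k+iy$. On the other hand,

$$\log|\det S|=2y\,\partial_k\Theta_{\mathbf D}(k^2)+\mathcal O(y^2)\qquad(y\downarrow0).$$

This proves Eq.(A.3).

By Eq.(A.3), the phase increases by at most 1 on $[k,k+k^{-C'}]$, for some absolute $C'$. By Eqs.(A.1) and (A.2), this interval contains a $k'$ at which $\|Q_{k'}^{-1}\|$ is bounded by a fixed power of $k'$. This proves Lemma 4.2. ∎

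## References

[AS] Abramowitz, M. and I. Stegun: *Handbook of Mathematical Functions*, New York, Dover (1965).

[B] Baur, M.: Exact Weyl formula for rectifiable Jordan domains. arXiv:2612.01944 (2026).

[EP2] Eckmann, J.-P. and C.-A. Pillet: Scattering phases and density of states for exterior domains. Ann. Inst. Henri Poincaré **62**, 383–399 (1995).

[EP3] Eckmann, J.-P. and C.-A. Pillet: Zeta functions with Dirichlet and Neumann boundary conditions for exterior domains. arXiv:chao-dyn/9602005 (1996).

[Ho] Hopf, H.: Über die Drehung der Tangenten und Sehnen ebener Kurven. Compositio Math. **2**, 50–62 (1935).

[JK] Jensen, A. and T. Kato: Asymptotic behaviour of the scattering phase for exterior domains. Comm. Part. Diff. Equ. **3**, 1165–1195 (1978).

[LSW] Lafontaine, D., E.A. Spence and J. Wunsch: For most frequencies, strong trapping has a weak effect in frequency-domain scattering. Comm. Pure Appl. Math. **74**, 2025–2063 (2021).

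[M] Melrose, R.: Weyl asymptotics for the phase in obstacle scattering. Comm. Part. Diff. Equ. **13**, 1431–1439 (1988).

[McG] McGillivray, I.: The spectral shift function for planar obstacle scattering at low energy. arXiv:1111.4377 (2011).

[MR] Majda, A. and J. Ralston: An analogue of Weyl's theorem for unbounded domains I–III. Duke Math. J. **45**, 183–196, 513–536 (1978); **46**, 725–731 (1979).

[S] Stein, E.M.: *Singular Integrals and Differentiability Properties of Functions*, Princeton University Press (1970).

[TW] Tang, Q. and Z. Wang: Strict Dirichlet Pólya inequality for simply connected planar domains. arXiv:2610.13139 (2026).
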